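\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{(\mathfrak{L}^-,\mathfrak{L}^+)}
\newcommand{\OO}{\mathcal{O}_{\mathfrak{L}^-}^+}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\se}[1]{\overset{#1}{\simeq}}

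\title{Short proofs for $\lambda$-graph bisystems and their $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Matsumoto on $\lambda$-graph bisystems. The first classifies subshifts by properly strong shift equivalence. The second describes the $C^*$-algebra $\OO$ as the universal and unique $C^*$-algebra for a system of operator relations. We obtain universality and uniqueness together from one norm inequality for a finite matrix, with no gauge action, conditional expectation, AF core or amenability. The second theorem was stated in two forms, with projections indexed by paths and by edges. We prove the path form as stated. The edge form is false as stated for the golden mean shift. We prove it in general after inserting a missing factor in one relation, and determine exactly when this factor can be omitted.
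\end{abstract}

\noindent Contents:
\begin{enumerate}
\item Introduction
\item Subshifts and $\lambda$-graph bisystems
\item Strong shift equivalence
\item The \'etale groupoid and covariant pairs
\item Structure of the $C^*$-algebra $\OO$
\item The factor $D_\alpha$ and the golden mean shift
\end{enumerate}

\section{Introduction}

Williams \cite{Williams} classified topological Markov shifts by strong shift equivalence of matrices, and Nasu \cite{Nasu} extended the classification to sofic shifts. Cuntz and Krieger \cite{CK} attached to a topological Markov shift a $C^*$-algebra which, under their condition (I), is determined by relations among its generators. In \cite{Ma}, Matsumoto carried both theories over to $\lambda$-graph bisystems. These are pairs $\LL$ of labeled Bratteli diagrams over alphabets $\Sigma^-,\Sigma^+$ with common vertex sets $V_0,V_1,\dots$, and every subshift has a canonical one. We reprove the two main theorems of that paper. The first is \cite[Theorem 1.1]{Ma}.

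\begin{theorem}[{Theorem \ref{thm:sse}}]\label{thm:A}
Topological conjugacy of two subshifts is equivalent to properly strong shift equivalence of their canonical symbolic matrix bisystems.
\end{theorem}

The second concerns the groupoid $C^*$-algebra $\OO$ of a bisystem. For $u\in V_l$ and $v\in V_{l+1}$, write $L_\beta v=u$ if $\mathfrak{L}^-$ has an edge labeled $\beta$ from $v$ to $u$, and $R_\alpha v=u$ if $\mathfrak{L}^+$ has an edge labeled $\alpha$ from $u$ to $v$. Consider partial isometries $S_\alpha$, $\alpha\in\Sigma^+$, and commuting projections $E(v,\beta)$, indexed by the sources and labels of the edges of $\mathfrak{L}^-$. The \emph{edge relations} (E) are, for $l\ge1$ and $v\in V_l$,
\begin{align}
\sum_\alpha S_\alpha S_\alpha^*&=\sum_{u\in V_l}\sum_\beta E(u,\beta)=1,\tag{E1}\\
S_\alpha S_\alpha^*E(v,\beta)&=E(v,\beta)S_\alpha S_\alpha^*,\tag{E2}\\
\sum_\beta E(v,\beta)&=\sum_\beta\ \sum_{v':\,L_\beta v'=v}E(v',\beta),\tag{E3}\\
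S_\alpha^*E(v,\beta)S_\alpha&=D_\alpha\sum_{v':\,R_\alpha v'=v}E(v',\beta),\tag{E4}
\end{align}
where $D_\alpha=\sum_{u\in V_1\cap\,\dom R_\alpha}\sum_\beta E(u,\beta)$.

\begin{theorem}[{Theorems \ref{thm:main} and \ref{thm:factor}}]\label{thm:B}
Let $\LL$ satisfy $\sigma_{\mathfrak{L}^-}$-condition (I).
\begin{enumerate}
\item[\textup{(i)}] $\OO$ is the universal unital $C^*$-algebra for the relations \textup{(E)}. It is unique: a family satisfying \textup{(E)} generates a canonically isomorphic algebra if the product of its projections along each path of $\mathfrak{L}^-$ ending in $V_0$ is nonzero. The corresponding statements hold for the path relations \textup{(P)} of Section 5.
\item[\textup{(ii)}] The factor $D_\alpha$ can be omitted from \textup{(E4)} if
\begin{equation}
v\in\dom L_\beta\cap\dom R_\alpha\ \Longrightarrow\ L_\beta v\in\dom R_\alpha
\qquad(v\in V_l,\ l\ge2)\tag{$\star$}
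\end{equation}
for all $\alpha,\beta$. Otherwise omitting it forces some $E(v,\beta)$ to be zero.
\end{enumerate}
\end{theorem}

The statement for (P) is \cite[Theorem 8.7]{Ma}. The statement for (E) without $D_\alpha$ is \cite[Theorem 1.2 = Theorem 8.11]{Ma}. That statement needs correction, since the golden mean shift is a counterexample (Example \ref{ex:golden}). Theorem \ref{thm:B} proves it as printed whenever its relations can be satisfied by nonzero projections, and proves the corrected form with no additional hypothesis.

The proof in \cite{Ma} rests on the uniqueness theorem for $C^*$-symbolic crossed products \cite[Theorem 3.9]{MaMZ}. One could instead use the uniqueness theorems for topological graphs \cite{Katsura}, Boolean dynamical systems \cite{COP}, \cite{CaKa}, or Cuntz--Pimsner algebras \cite{ET}, after identifying $\OO$ with the relevant algebra. These theorems pass through a faithful conditional expectation. It comes either from the gauge action, whose fixed point algebra must then be analyzed, or from amenability of a groupoid.

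We use none of these results. To a polynomial $b$ in the generators we attach a finite matrix $F$ of functions on the path space of $\mathfrak{L}^-$. Compression by one row of operators gives $\|F\|\le\|b\|$ in any family whose path projections are nonzero. Compression by another row bounds a Fej\'er mean of $b$ by $\|F\|$ in every family. This is all the analysis needed. Gelfand duality then replaces the computations with products of generators in \cite[Sections 7 and 8]{Ma}.

The ingredients have predecessors. Our covariant pairs are the representations of the $C^*$-symbolic dynamical systems of \cite{MaMZ}. Lemma \ref{lem:w} is a version of the aperiodicity argument of \cite{CK}. Truncation to finite matrices followed by averaging is known from work on approximation properties \cite{SZ}, \cite{WZ}.

For Theorem \ref{thm:A}, the matrices we use are those of \cite{Ma}, and the implication from equivalence to conjugacy is a shortened form of the argument there. We regard vertices as sets of words, which makes the matrix equations immediate and removes the theory of bipartite bisystems. We also prove the part of Nasu's factorization theorem that is needed, where \cite{Ma} quotes it. That proof uses common refinements of partitions, as in \cite{Wagoner} and \cite{Epperlein}.

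Section 2 fixes notation and Section 3 proves Theorem \ref{thm:A}. Sections 4 and 5, which are independent of Section 3, prove Theorem \ref{thm:B}(i). Section 6 proves Theorem \ref{thm:B}(ii) and gives the counterexample. We write $\N$ and $\Zp$ for the positive and the nonnegative integers, $|\mu|$ for the length of a word, and $1_K$ for the indicator function of a set $K$.

\section{Subshifts and $\lambda$-graph bisystems}

We restate \cite[Definition 3.1]{Ma} in terms of the maps $L_\beta$ and $R_\alpha$. The resolving conditions there say that these maps are single valued.

\begin{definition}
A \emph{$\lambda$-graph bisystem} over finite alphabets $\Sigma^\pm$ consists of nonempty finite sets $V_l$, $l\in\Zp$, and partially defined maps $L_\beta,R_\alpha:V_{l+1}\to V_l$ for $\beta\in\Sigma^-$, $\alpha\in\Sigma^+$. Every vertex lies in the range of some $L_\beta$ and of some $R_\alpha$. Every vertex outside $V_0$ lies in the domain of some $L_\beta$ and of some $R_\alpha$. Finally the \emph{local property}
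\begin{equation}\label{eq:local}
L_\beta R_\alpha=R_\alpha L_\beta:V_{l+2}\longrightarrow V_l
\end{equation}
holds, the two sides having the same domain.
\end{definition}

The associated \emph{symbolic matrix bisystem} $(\cM^-,\cM^+)$ consists of the $V_l\times V_{l+1}$ matrices of formal sums
\[
\cM^-_l(u,v)=\sum_{\beta:\,L_\beta v=u}\beta,\qquad
\cM^+_l(u,v)=\sum_{\alpha:\,R_\alpha v=u}\alpha .
\]
It \emph{presents} the subshift $\Lambda_\cM$ of those bi-infinite sequences in which every finite block occurs in an entry of some product $\cM^+_l\cM^+_{l+1}\cdots\cM^+_{k}$.

Let $\Lambda$ be a nonempty subshift over $\Sigma$. For a left-infinite sequence $y$ and a right-infinite sequence $z$, put
\[
W_l(y,z)=\{w\in\Sigma^l\mid ywz\in\Lambda\}.
\]
The \emph{canonical} bisystem of $\Lambda$ has the nonempty sets $W_l(y,z)$ as its vertices of level $l$. Its maps delete a first or a last letter:
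\[
L_\beta W=\{w\mid \beta w\in W\},\qquad R_\alpha W=\{w\mid w\alpha\in W\},
\]
each being defined when the result is nonempty. They send $W_{l+1}(y,z)$ to $W_l(y\beta,z)$ and $W_l(y,\alpha z)$, and both sides of \eqref{eq:local} send $W$ to $\{w\mid\beta w\alpha\in W\}$. This is the construction of \cite[Section 5]{Ma}, with each central equivalence class replaced by the set of words that defines it.

In either diagram, the words labeling the paths between a vertex $W$ and the single vertex of level $0$ are the elements of $W$. Hence the canonical bisystem presents $\Lambda$. It also satisfies the condition FPCC of \cite{Ma}, which asks that these two sets of words agree.

\section{Strong shift equivalence}

A \emph{specification} $\varphi$ is an injective substitution of symbols. We write $\mathcal{A}\se{\varphi}\mathcal{B}$ if applying $\varphi$ to the entries of $\mathcal{A}$ gives $\mathcal{B}$. The specification $\kappa$ exchanges the letters of a two-letter word.

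\begin{definition}[{\cite[Definition 6.1]{Ma}}]\label{def:psse}
Symbolic matrix bisystems $(\cM^-,\cM^+)$ and $(\cN^-,\cN^+)$ satisfying FPCC are \emph{properly strong shift equivalent in one step} if there are alphabets $C,D$, specifications $\varphi:\Sigma_\cM\to C\cdot D$ and $\phi:\Sigma_\cN\to D\cdot C$, matrices $\cP_n,\cY_n$ over $C$ and matrices $\cQ_n,\cX_n$ over $D$ such that, for $l\in\Zp$,
\begin{align}
\cM^+_l&\se{\varphi}\cP_{2l}\cQ_{2l+1},&
\cN^+_l&\se{\phi}\cQ_{2l}\cP_{2l+1},\label{eq:s1}\\
\cM^-_l&\se{\kappa\varphi}\cX_{2l}\cY_{2l+1},&
\cN^-_l&\se{\kappa\phi}\cY_{2l}\cX_{2l+1},\label{eq:s2}\\
\cX_{2l}\cP_{2l+1}&\se{\kappa}\cP_{2l}\cX_{2l+1},&
\cX_{2l+1}\cQ_{2l+2}&\se{\kappa}\cQ_{2l+1}\cX_{2l+2},\label{eq:s3}\\
\cY_{2l}\cQ_{2l+1}&\se{\kappa}\cQ_{2l}\cY_{2l+1},&
\cY_{2l+1}\cP_{2l+2}&\se{\kappa}\cP_{2l+1}\cY_{2l+2}.\label{eq:s4}
\end{align}
For some sequences $c(n),d(n)$, the sizes of $\cP_n$ and $\cQ_n$ are $c(n)\times d(n+1)$ and $d(n)\times c(n+1)$. Those of $\cX_n$ and $\cY_n$ are $c(n)\times c(n+1)$ and $d(n)\times d(n+1)$ for even $n$, and are interchanged for odd $n$. A finite chain of such steps is a \emph{properly strong shift equivalence}.
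\end{definition}

Call subshifts $\Lambda,\Lambda'$ \emph{bipartitely related} if, after renaming their symbols,
\begin{equation}\label{eq:bip}
\Lambda\subset(C\cdot D)^\Z,\qquad
\Lambda'=\{(d_nc_{n+1})_{n\in\Z}\mid(c_nd_n)_{n\in\Z}\in\Lambda\}.
\end{equation}
This relation is symmetric and implies topological conjugacy.

\begin{lemma}[{Nasu \cite{Nasu}}]\label{lem:nasu}
Topologically conjugate subshifts are joined by a finite chain of bipartitely related subshifts.
\end{lemma}

\begin{proof}
The two subshifts are the spaces of itineraries of one homeomorphism $T$ of a compact space with respect to two generating clopen partitions $\cU,\cV$. Write $\sim$ between generating partitions whose subshifts are joined by a chain. If a join $\mathcal{C}\vee\mathcal{D}$ of clopen partitions generates, then so does $\mathcal{D}\vee T^{-1}\mathcal{C}$, and their subshifts satisfy \eqref{eq:bip}. So any factor of a generating join can be translated by any power of $T$ without changing the class of the join. By compactness, $\cU_m=\bigvee_{|n|\le m}T^n\cU$ refines $\cV$ for some $m\in\N$. Translating each factor $T^n\cU$ back to $\cU$ gives
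\[
\cU\sim\cU_m=\cU_m\vee\cV\sim\cU\vee\cV .
\]
By symmetry $\cV\sim\cU\vee\cV$.
\end{proof}

\begin{theorem}\label{thm:sse}
Topological conjugacy of two subshifts is equivalent to properly strong shift equivalence of their canonical symbolic matrix bisystems.
\end{theorem}

\begin{proof}
Let $\Lambda,\Lambda'$ be conjugate. By Lemma \ref{lem:nasu} we may assume \eqref{eq:bip}, with $C$ and $D$ disjoint; the renamings serve as $\varphi$ and $\phi$. Let $\Gamma$ be the subshift over $C\sqcup D$ consisting of all shifts of the sequences $\cdots c_0d_0c_1d_1\cdots$ from $\Lambda$. Let $V_n^C$ (resp.\ $V_n^D$) consist of the nonempty sets $W_n(y,z)$ of $\Gamma$ for which $z$ begins in $C$ (resp.\ $D$). Reading letters in pairs identifies $V_{2l}^C$ and $V_{2l}^D$ with the $l$th vertex sets of $\Lambda$ and $\Lambda'$.

Let $\cP_n,\cQ_n,\cY_n,\cX_n$ be the symbolic matrices of the maps $R_c,R_d,L_c,L_d$ of $\Gamma$ from level $n+1$ to level $n$, where $c\in C$ and $d\in D$. For example,
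\[
\cP_n(U,W)=\sum_{c:\,R_cW=U}c\qquad(U\in V_n^C,\ W\in V_{n+1}^D).
\]
Deleting a last letter interchanges the superscripts $C,D$, and deleting a first letter preserves them. As the letters alternate, the matrices have the required sizes, with $c(n)=|V_n^C|$ and $d(n)=|V_n^D|$. Equations \eqref{eq:s1} and \eqref{eq:s2} say that a pair of letters can be deleted one letter at a time. Equations \eqref{eq:s3} and \eqref{eq:s4} are \eqref{eq:local} for $\Gamma$.

Conversely, take any one step as in Definition \ref{def:psse}, and rename symbols by $\varphi,\phi$. Let $w=c_1d_1\cdots c_nd_n$, $n\ge2$, be a block of $\Lambda_\cM$. It occurs in $\cP_{2l}\cQ_{2l+1}\cdots\cQ_{2k-1}$ for some $l$, where $k=l+n$. By \eqref{eq:s2}, $\cX_{2k}$ has no zero row. Multiply by $\cX_{2k}$ on the right and move this factor to the left by \eqref{eq:s3}. It follows that $w$ occurs in
\[
\cP_{2l+1}(\cQ_{2l+2}\cP_{2l+3})\cdots(\cQ_{2k-2}\cP_{2k-1})\cQ_{2k}.
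\]
Hence $(d_1c_2)\cdots(d_{n-1}c_n)$ occurs in $\cN^+_{l+1}\cdots\cN^+_{k-1}$, and regrouping letters maps $\Lambda_\cM$ into $\Lambda_\cN$. The same argument with $\cY$ and \eqref{eq:s4} shows that regrouping maps $\Lambda_\cN$ into $\Lambda_\cM$. The two subshifts are therefore bipartitely related, and so conjugate.
\end{proof}

\section{The \'etale groupoid and covariant pairs}

Fix a $\lambda$-graph bisystem $\LL$, and let $v\in V_l$, $l\in\N$. A pair $(v,\beta)$ is an \emph{edge} of level $l$ if $L_\beta v$ is defined. A pair $(v,\xi)$ with $\xi=\xi_1\cdots\xi_l$ is a \emph{path} of level $l$ if $L_{\xi_l}\cdots L_{\xi_1}v$ is defined. Let $\Omega$ be the compact space of sequences $\omega=(u_l,\beta_l)_{l\in\N}$ of edges, one of each level, with $L_{\beta_{l+1}}u_{l+1}=u_l$. Define $\varepsilon_{v,\beta},\chi_{v,\xi}\in C(\Omega)$ as the indicator functions of
\[
\{\omega\mid u_l=v,\ \beta_l=\beta\}\quad\text{and}\quad
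[v,\xi]=\{\omega\mid u_l=v,\ \beta_l\cdots\beta_1=\xi\}.
\]
The cylinders $[v,\xi]$ are nonempty and form a base of $\Omega$. The function $\chi_{v,\xi}$ is the product of the functions $\varepsilon$ over the edges of the path. So each of the two families generates $C(\Omega)$.

Put $\Omega_\alpha=\{\omega\mid u_1\in\dom R_\alpha\}$. If $R_\alpha u_l$ is defined, then by \eqref{eq:local} so is $R_\alpha u_{l+1}$, and $L_{\beta_{l+1}}R_\alpha u_{l+1}=R_\alpha u_l$. Hence
\[
\tau_\alpha(\omega)=(R_\alpha u_{l+1},\beta_{l+1})_{l\in\N}
\]
is a continuous map from the clopen set $\Omega_\alpha$ to $\Omega$. For a word $\mu=\mu_1\cdots\mu_n$ over $\Sigma^+$, put $\tau_\mu=\tau_{\mu_1}\circ\cdots\circ\tau_{\mu_n}$. Let $\rho_\mu f$ be $f\circ\tau_\mu$, extended by zero. Then $\rho_\mu$ is an endomorphism of $C(\Omega)$ preserving locally constant functions, and
\begin{equation}\label{eq:rho}
\rho_\alpha\varepsilon_{v,\beta}=1_{\Omega_\alpha}\sum_{v':\,R_\alpha v'=v}\varepsilon_{v',\beta},
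\qquad
\rho_\alpha\chi_{v,\xi}=\sum_{v':\,R_\alpha v'=v}\ \sum_\beta\chi_{v',\xi\beta}.
\end{equation}
Here and below, a term whose index is not an edge or a path is zero. The second formula needs no factor $1_{\Omega_\alpha}$: on $[v',\xi\beta]$ the vertex $R_\alpha u_1=L_{\xi_l}\cdots L_{\xi_1}v$ is defined, by \eqref{eq:local}.

The continuous graph of \cite[Section 7]{Ma} is the set of triples $(\tau_\alpha\omega,\alpha,\omega)$. Its path space is the compact space
\[
X=\{x=(\alpha_i,\omega^i)_{i\in\N}\mid \omega^i\in\Omega_{\alpha_i},\ \tau_{\alpha_{i+1}}\omega^{i+1}=\omega^i\}
\]
with the left shift $\sigma=\sigma_{\mathfrak{L}^-}$. Put $\omega^0(x)=\tau_{\alpha_1}\omega^1$. A point $y$ has a $\sigma^{|\mu|}$-preimage whose labels begin with $\mu$ exactly when $\omega^0(y)\in\dom\tau_\mu$. This preimage is unique, and we denote it by $\mu y$. The \'etale groupoid
\[
\G=\{(x,m-n,x')\mid m,n\in\Zp,\ \sigma^mx=\sigma^nx'\}
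\]
has unit space $X$ and is covered by the compact open bisections $Z(\mu,\nu)=\{(\mu y,|\mu|-|\nu|,\nu y)\}$. By definition $\OO=C^*(\G)$, the $C^*$-completion of the convolution algebra $C_c(\G)$ (see \cite{Renault}).

\begin{definition}[{\cite[Definition 8.5]{Ma}}]
The bisystem satisfies \emph{$\sigma_{\mathfrak{L}^-}$-condition (I)}, or condition (I) for short, if for all $k\le l$ in $\N$ there are points $x_p\in X$, indexed by the paths $p$ of level $l$, with $\omega^0(x_p)\in[p]$ and $\sigma^nx_p\ne x_{p'}$ for all $p,p'$ and $1\le n\le k$.
\end{definition}

\begin{definition}
A \emph{covariant pair} $(\pi,S)$ in a unital $C^*$-algebra $B$ consists of a unital $*$-homomorphism $\pi:C(\Omega)\to B$ and elements $S_\alpha\in B$, $\alpha\in\Sigma^+$, with
\[
\sum_\alpha S_\alpha S_\alpha^*=1,\qquad
S_\alpha^*\pi(f)S_{\alpha'}=\delta_{\alpha,\alpha'}\,\pi(\rho_\alpha f).
\]
We write $C^*(\pi,S)$ for the $C^*$-algebra it generates.
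\end{definition}

Put $S_\mu=S_{\mu_1}\cdots S_{\mu_n}$ and $S_\emptyset=1$. For $|\mu|=|\nu|=n$ we have
\begin{equation}\label{eq:rules}
\sum_{|\eta|=n}S_\eta S_\eta^*=1,\qquad
S_\mu^*\pi(f)S_\nu=\delta_{\mu,\nu}\,\pi(\rho_\mu f),\qquad
\pi(f)S_\mu=S_\mu\pi(\rho_\mu f).
\end{equation}
The first two identities follow by induction, and together they give the third. Each $S_\mu$ is a partial isometry, since $\rho_\mu1$ is a projection.

\begin{lemma}\label{lem:canonical}
The formulas $\pi_0(f)=f\circ\omega^0\in C(X)$ and $s_\alpha=1_{Z(\alpha,\emptyset)}$ define a covariant pair that generates $\OO$. Under condition (I), $\pi_0$ is injective.
\end{lemma}

\begin{proof}
The element $s_\alpha s_\alpha^*$ is the indicator function of $\{x\in X\mid\alpha_1=\alpha\}$. For $h\in C(X)$, the element $s_\alpha^*hs_{\alpha'}$ is $\delta_{\alpha,\alpha'}$ times the function $y\mapsto h(\alpha y)$, extended by zero. As $\omega^0(\alpha y)=\tau_\alpha\omega^0(y)$, the pair is covariant.

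The element $s_\mu\pi_0(f)s_\mu^*$ is the function $\mu y\mapsto f(\omega^0(y))$, extended by zero. These functions separate the points of $X$, so they generate $C(X)$. Every element of $C_c(\G)$ is a finite sum of functions supported in sets $Z(\mu,\nu)$, and each of these has the form $hs_\mu s_\nu^*$ with $h\in C(X)$. So the pair generates $\OO$. Under condition (I), $\omega^0(X)$ meets every cylinder, so $\pi_0$ is injective.
\end{proof}

\section{Structure of the $C^*$-algebra $\OO$}

\begin{lemma}\label{lem:w}
Assume condition (I), and let $(\pi,S)$ be a covariant pair with $\pi$ injective. For every nonempty clopen set $U\subset\Omega$ and every $k\in\N$ there is a nonzero partial isometry $w\in C^*(\pi,S)$ with
\[
\pi(1_U)w=w,\qquad w^*S_\eta w=0\quad(1\le|\eta|\le k).
\]
\end{lemma}

\begin{proof}
The set $U$ contains a cylinder of level at least $k$. So there is $x=(\alpha_i,\omega^i)_{i\in\N}$ with $\omega^0(x)\in U$ and $\sigma^nx\ne x$ for $1\le n\le k$. Choose $m>k$ such that the finite sequence $(\alpha_i,\omega^i)_{i=1}^m$ has none of the periods $1,\dots,k$. Put $\mu=\alpha_1\cdots\alpha_m$ and $w=S_\mu\pi(1_K)$, where $K\subset\tau_\mu^{-1}(U)$ is a clopen neighborhood of $\omega^m$. By \eqref{eq:rules}, $w^*w=\pi(1_K)\ne0$ and $\pi(1_U)w=w$.

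Let $1\le n=|\eta|\le k$. Then $S_\mu^*S_\eta S_\mu=0$ unless $\eta\mu=\mu\zeta$ for some word $\zeta$. In that case $\mu$ has period $n$, the word $\zeta$ consists of its last $n$ letters, and
\[
w^*S_\eta w=\pi(1_K)S_\zeta\pi(1_K)=S_\zeta\,\pi\bigl(1_{K\cap\tau_\zeta^{-1}(K)}\bigr).
\]
Now $\tau_\zeta\omega^m=\omega^{m-n}$ differs from $\omega^m$, since otherwise the recursion $\omega^{i-1}=\tau_{\alpha_i}\omega^i$ would give $(\alpha_i,\omega^i)_{i=1}^m$ the period $n$. So $K\cap\tau_\zeta^{-1}(K)$ is empty when $K$ is small enough. One such $K$ serves for all the finitely many $\eta$.
\end{proof}

The next proposition yields both universality and uniqueness.

\begin{proposition}\label{prop:key}
Assume condition (I). Let $(\pi,S)$ and $(\pi',S')$ be covariant pairs with $\pi$ injective. Then there is a $*$-homomorphism $C^*(\pi,S)\to C^*(\pi',S')$ sending $\pi(f)$ to $\pi'(f)$ and $S_\alpha$ to $S'_\alpha$.
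\end{proposition}

\begin{proof}
By \eqref{eq:rules}, the finite sums
\[
b=\sum_tS_{\gamma_t}\pi(f_t)S_{\zeta_t}^*\qquad(f_t\text{ locally constant})
\]
form a dense $*$-subalgebra, and they are multiplied by the same rules in every covariant pair. It therefore suffices to prove $\|b'\|\le\|b\|$, where a prime denotes the same sum formed from $(\pi',S')$.

Let $r$ bound all the lengths $|\gamma_t|,|\zeta_t|$, and let $b_d$ be the sum of the terms with $|\gamma_t|-|\zeta_t|=d$. Fix $N>r$ and let $J$ be the set of words $\mu$ with $r\le|\mu|<r+N$. For $\mu,\nu\in J$, the product $S_\mu^*S_{\gamma_t}\pi(f_t)S_{\zeta_t}^*S_\nu$ vanishes unless $\mu=\gamma_t\bar\mu$ and $\nu=\zeta_t\bar\nu$. In that case \eqref{eq:rules} reduces it to $0$ or to one of
\begin{equation}\label{eq:terms}
\pi(g)S_\eta,\qquad S_\eta^*\pi(g),
\end{equation}
with $g$ locally constant and $|\eta|=\bigl||\bar\mu|-|\bar\nu|\bigr|<r+N$. The word $\eta$ is empty exactly when $|\gamma_t|-|\zeta_t|=|\mu|-|\nu|$. Hence there is a $J\times J$ matrix $F$ of locally constant functions with
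\begin{equation}\label{eq:F}
S_\mu^*\,b_{|\mu|-|\nu|}\,S_\nu=\pi(F_{\mu\nu}),\qquad
S_\mu'^*\,b'_{|\mu|-|\nu|}\,S'_\nu=\pi'(F_{\mu\nu}),
\end{equation}
and $S_\mu^*bS_\nu-\pi(F_{\mu\nu})$ is a sum of terms \eqref{eq:terms} with $\eta$ nonempty.

Choose $\omega\in\Omega$ with $\|F(\omega)\|=\|F\|$. Choose a clopen neighborhood $U$ of $\omega$ on which $F$, the finitely many functions $g$ above, and the functions $\rho_\mu1$, $\mu\in J$, are constant. Take $w$ from Lemma \ref{lem:w} with $k=r+N$. Each of these functions acts on $w$ as a scalar, so compression by $w$ kills the terms \eqref{eq:terms} with $\eta$ nonempty. The row $\Theta=(S_\mu w)_{\mu\in J}$ therefore satisfies
\[
\Theta^*b\,\Theta=F(\omega)\otimes w^*w .
\]
For distinct $\mu,\nu\in J$, the product $S_\mu^*S_\nu$ is $0$, $\pi(\rho_\mu1)S_\eta$ or $S_\eta^*\pi(\rho_\nu1)$ with $1\le|\eta|<N$, so it is killed as well. Thus $\Theta^*\Theta$ is a diagonal matrix of contractions and $\|\Theta\|\le1$. Since $w^*w$ is a nonzero projection, $\|F\|\le\|b\|$.

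On the other hand, the row $\Theta'=N^{-1/2}(S'_\mu)_{\mu\in J}$ satisfies $\Theta'\Theta'^*=1$. By \eqref{eq:F} and \eqref{eq:rules},
\[
\Theta'\pi'(F)\Theta'^*=\frac1N\sum_{m,n=r}^{r+N-1}b'_{m-n}
=\sum_{|d|\le r}\Bigl(1-\frac{|d|}N\Bigr)b'_d .
\]
The right hand side thus has norm at most $\|F\|\le\|b\|$, and it converges to $b'$ as $N\to\infty$.
\end{proof}

It remains to recognize the operator relations as covariance. The \emph{path relations} (P) of \cite[Theorem 8.7]{Ma} concern partial isometries $S_\alpha$ and commuting projections $P(v,\xi)$ indexed by paths. For $l\in\N$ and $v\in V_l$ they read
\begin{align}
\sum_\alpha S_\alpha S_\alpha^*&=\sum_{u\in V_l}\sum_\xi P(u,\xi)=1,\tag{P1}\\
S_\alpha S_\alpha^*P(v,\xi)&=P(v,\xi)S_\alpha S_\alpha^*,\tag{P2}\\
P(v,\xi)&=\sum_\beta\ \sum_{v':\,L_\beta v'=v}P(v',\beta\xi),\tag{P3}\\
S_\alpha^*P(v,\xi)S_\alpha&=\sum_\beta\ \sum_{v':\,R_\alpha v'=v}P(v',\xi\beta).\tag{P4}
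\end{align}
In \cite{Ma}, $P(v_i^l,\xi)$ and $E(v_i^l,\beta)$ are written $E_i^{l-}(\xi)$ and $E_i^l(\beta)$. For a family satisfying (E), we let $P(v,\xi)$ denote the product of the projections $E$ over the edges of the path $(v,\xi)$.

\begin{lemma}\label{lem:relations}
The formula $E(v,\beta)=\pi(\varepsilon_{v,\beta})$ is a bijection between covariant pairs and families satisfying \textup{(E)}. The formula $P(v,\xi)=\pi(\chi_{v,\xi})$ does the same for \textup{(P)}.
\end{lemma}

\begin{proof}
We treat the two systems together. For a covariant pair, the first and third relations among the projections hold already in $C(\Omega)$. The second relation holds because $\pi(f)S_\alpha S_\alpha^*=S_\alpha\pi(\rho_\alpha f)S_\alpha^*$ is self-adjoint for real $f$. The fourth is \eqref{eq:rho}, as $D_\alpha=\pi(1_{\Omega_\alpha})$.

Conversely, take a family and let $A$ be the commutative $C^*$-algebra generated by its projections. By the first relation, a character of $A$ equals $1$ on exactly one projection of each level. By the third, the edges or paths so selected fit together to a point of $\Omega$. This continuous map from the spectrum of $A$ to $\Omega$ induces a unital $*$-homomorphism $\pi:C(\Omega)\to A$ with the required values on the generators.

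The $S_\alpha$ have orthogonal ranges by the first relation. By the second, $S_\alpha^*\pi(f)S_{\alpha'}=0$ for $\alpha\ne\alpha'$, and $f\mapsto S_\alpha^*\pi(f)S_\alpha$ is a $*$-homomorphism. By the fourth relation and \eqref{eq:rho}, it agrees with $\pi\circ\rho_\alpha$ on generators, and hence everywhere.
\end{proof}

\begin{theorem}\label{thm:main}
Assume condition (I), and consider either of the systems \textup{(E)} and \textup{(P)}. The family corresponding to $(\pi_0,s)$ satisfies the relations and generates $\OO$. For every family satisfying the relations in a unital $C^*$-algebra $B$, there is a unique $*$-homomorphism $\OO\to B$ matching the generators. It is injective if and only if all the projections $P(v,\xi)$ of that family are nonzero.
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:canonical} and \ref{lem:relations}. A family in $B$ comes from a covariant pair $(\pi,S)$. Since $\pi_0$ is injective, Proposition \ref{prop:key} gives the homomorphism from $\OO$ onto $C^*(\pi,S)$. If all $P(v,\xi)=\pi(\chi_{v,\xi})$ are nonzero, then $\pi$ is injective, because every nonzero ideal of $C(\Omega)$ contains some $\chi_{v,\xi}$. Proposition \ref{prop:key} with the two pairs interchanged then gives an inverse. The converse holds because $\pi_0(\chi_{v,\xi})\ne0$.
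\end{proof}

Interchanging $L$ and $R$ gives the corresponding theorem for the other algebra $\mathcal{O}^-_{\mathfrak{L}^+}$ of \cite{Ma}.

\section{The factor $D_\alpha$ and the golden mean shift}

Let $(\mathrm{E}^\circ)$ be the system (E) with $D_\alpha$ deleted from (E4). This is the system printed in \cite[Theorem 1.2]{Ma}.

\begin{theorem}\label{thm:factor}
The relations $(\mathrm{E}^\circ)$ imply \textup{(E)}. If $(\star)$ holds, the two systems are equivalent, so that Theorem \ref{thm:main} holds for $(\mathrm{E}^\circ)$. If $(\star)$ fails for $v,\alpha,\beta$, then $(\mathrm{E}^\circ)$ implies $E(v,\beta)=0$.
\end{theorem}

\begin{proof}
For $l\in\N$ put $D_\alpha^l=\sum_{u\in V_l\cap\,\dom R_\alpha}\sum_\beta E(u,\beta)$, so that $D_\alpha^1=D_\alpha$. By (E3) and \eqref{eq:local},
\begin{equation}\label{eq:D}
D_\alpha^l=\sum\bigl\{E(v',\beta)\bigm| v'\in V_{l+1},\ R_\alpha L_\beta v'=L_\beta R_\alpha v'\text{ is defined}\bigr\}.
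\end{equation}
Hence $D_\alpha^{l+1}-D_\alpha^l$ is the sum of the $E(v,\beta)$ of level $l+1$ for which $(\star)$ fails at $v,\alpha,\beta$.

Assume $(\mathrm{E}^\circ)$. Summing its fourth relation over the edges of level $l$ and using \eqref{eq:D} gives $S_\alpha^*S_\alpha=D_\alpha^l$ for every $l$. So $D_\alpha^{l+1}-D_\alpha^l=0$, which is the last assertion. Multiplying the fourth relation on the left by $S_\alpha^*S_\alpha=D_\alpha$ gives (E4).

If $(\star)$ and (E) hold, then $D_\alpha=D_\alpha^{l+1}$ for all $l$. This projection dominates the sum in (E4), so $(\mathrm{E}^\circ)$ holds.
\end{proof}

By \eqref{eq:local}, condition $(\star)$ holds whenever all $L_\beta$ are everywhere defined. This covers full shifts and the bisystems that come from $\lambda$-graph systems.

\begin{example}\label{ex:golden}
Take the canonical bisystem of the subshift of $\{a,b\}^\Z$ that forbids $bb$ (\cite[Example 3.2(iii)]{Ma}). The set $W_l(y,z)$ depends only on the last letter $s$ of $y$ and the first letter $t$ of $z$; call it $v^l_{st}$. For $v=v^2_{aa}=\{aa,ab,ba\}$ we have $L_bv=R_bv=\{a\}$, while $R_bL_bv$ is undefined. So $(\star)$ fails, and $(\mathrm{E}^\circ)$ forces $E(v^2_{aa},b)=0$.

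Condition (I) holds nevertheless. Given a path $p=(v^l_{st},\xi)$, let $y=\cdots aa\,s\xi\,aa\cdots$, with $\xi$ ending at position $0$. Let $\alpha_1\alpha_2\cdots$ be any sequence without $bb$ that begins with $t$. Put $\omega^i=(v^n_{y_{i-n}\alpha_{i+1}},y_{i-n+1})_{n\in\N}$. Since $y_i\alpha_{i+1}\ne bb$ for $i\ge0$, the sequence $x=(\alpha_i,\omega^i)_{i\in\N}$ lies in $X$, and $\omega^0(x)\in[p]$. There are uncountably many choices of $(\alpha_i)$. So we can choose the points $x_p$ with label sequences that are not eventually periodic and no two of which have a common tail. This gives condition (I). The canonical projection $E(v^2_{aa},b)\in\OO$ is nonzero by Lemma \ref{lem:canonical}, so the canonical generators violate $(\mathrm{E}^\circ)$.

In fact $\OO$ is not even abstractly isomorphic to an algebra generated by a family satisfying $(\mathrm{E}^\circ)$. Let $(\pi,S)$ be the covariant pair of such a family, and let $f_l$ be the indicator function of $\{\omega\mid\beta_l=b\}$. As $\rho_\alpha f_l=1_{\Omega_\alpha}f_{l+1}$ and $\Omega_a=\Omega$, we have
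\[
\pi(f_{l+1})=S_a^*\pi(f_l)S_a,\qquad
\pi(f_l)=\sum_\alpha S_\alpha\pi(f_{l+1})S_\alpha^* .
\]
Also $\pi(f_3)=S_a^*E(v^2_{aa},b)S_a=0$, so all $\pi(f_l)$ vanish. Thus $\pi$ factors through restriction to the two points $\omega_t=(v^l_{at},a)_{l\in\N}$, $t=a,b$. We have $\tau_\alpha\omega_t=\omega_\alpha$ for $\alpha t\ne bb$, and $\omega_b\notin\Omega_b$. Hence the range of $\pi$ is spanned by $1$ and $\pi(1_{\Omega_b})$, and
\[
S_a^*S_a=S_aS_a^*+S_bS_b^*=1,\qquad S_b^*S_b=\pi(1_{\Omega_b})=S_aS_a^* .
\]
So $C^*(\pi,S)$ is a quotient of the Cuntz--Krieger algebra of $\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, which is simple because the matrix is irreducible and not a permutation matrix \cite{CK}. But $\OO$ is not simple. Indeed, $\omega^0$ maps the orbit of the point $(a,\omega_a)_{i\in\N}$ into $\{\omega_a,\omega_b\}$, so the regular representation at this point kills $\pi_0(f_1)\ne0$.
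\end{example}

The step of \cite{Ma} that fails is the last equality in the proof of its Lemma 8.9(iv). It assumes that, when $R_\alpha v'=v$ and $L_\beta v$ is defined, every word read along a path from $v'$ and beginning with $\beta$ extends a word read from $v$.

\begin{remark}
The hypothesis $P(v,\xi)\ne0$ for uniqueness is the one used in the proof of \cite[Theorem 8.7]{Ma}. It cannot be weakened to $E(v,\beta)\ne0$. The canonical bisystem of the full shift over $\Z/2\Z$ has one vertex $v^l$ at each level, and satisfies $(\star)$ and condition (I). Let $e_0,e_1\in M_2$ be the diagonal matrix units, let $u$ be the permutation matrix exchanging them, and let $t_0,t_1$ be the generators of the Cuntz algebra $\mathcal{O}_2$. Then $S_\alpha=u\otimes t_\alpha$ and $E(v^l,\beta)=e_{\beta+l}\otimes1$ are nonzero and satisfy (E), but $E(v^2,0)E(v^1,0)=0$.
\end{remark}

\end{document}
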